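\documentclass[letterpaper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[portrait,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof for the P\'olya functional]{An elementary proof of the sharp bounds on the P\'olya functional for triangles and rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The P\'olya functional of a planar domain is its first Dirichlet eigenvalue times its torsional rigidity, divided by its area. Ba\~nuelos and Mariano proved that on triangles and rectangles it lies strictly between the sharp constants $\pi^2/24$ and $\pi^2/12$, and that the upper bound extends to tangential quadrilaterals. We give a short, self-contained proof of their theorem, which yields both bounds for every tangential polygon. It rests on a piecewise quadratic test function, a piecewise linear vector field and Wirtinger's inequality on an interval. It needs no division of triangles into cases, no computer, and none of the concavity theorems or maximum principles behind the recent proofs for general convex domains.
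\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Results}

Let $D\subset\R^2$ be a bounded domain with area $|D|$. Its \textbf{torsional rigidity} and its \textbf{first Dirichlet eigenvalue} are
\begin{equation}\label{eq:var}
T(D)=\sup_{w}\frac{\left(\int_D w\right)^2}{\int_D|\nabla w|^2},
\qquad
\lambda_1(D)=\inf_{w}\frac{\int_D|\nabla w|^2}{\int_D w^2},
\end{equation}
where $w$ runs over the nonzero elements of $H_0^1(D)$ or, equivalently, of $C_c^\infty(D)$. The supremum is attained by the torsion function $u_D\in H_0^1(D)$, the weak solution of $-\Delta u_D=1$, and $T(D)=\int_D u_D=\int_D|\nabla u_D|^2$. This paper concerns the scale invariant \textbf{P\'olya functional}
\[
F(D)=\frac{\lambda_1(D)\,T(D)}{|D|}.
\]
The inequality $F(D)\le 1$ is classical \cite{PS}. Van den Berg, Buttazzo and Pratelli \cite[Conjecture 4.2]{BBP} conjectured that the best bounds for convex planar domains are $\pi^2/24<F(D)<\pi^2/12$.

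A convex polygon is called \textbf{tangential} if it has an inscribed circle touching every side. In particular, all triangles are tangential. Our aim is a simple proof of the following result.

\begin{thm}[Ba\~nuelos--Mariano {\cite[Theorem 1.2]{BM}}]\label{thm:main}
Every triangle and every rectangle $D$ satisfies
\begin{equation}\label{eq:main}
\frac{\pi^2}{24}<F(D)<\frac{\pi^2}{12},
\end{equation}
and every tangential quadrilateral satisfies the upper bound. Moreover, $F\to\pi^2/24$ along any sequence of triangles collapsing to an interval, and $F\to\pi^2/12$ along rectangles whose ratio of length to width tends to infinity.
\end{thm}

\begin{remark}
The proof gives $\pi^2/24<F(D)<4/5$ for tangential polygons with any number of sides.
\end{remark}

The lower bound was first obtained for isosceles triangles and rhombi by van den Berg, Ferone, Nitsch and Trombetti \cite{BFNT}. The proof for all triangles in \cite{BM} covers the space of shapes by six regions. It combines several eigenvalue inequalities for triangles with the torsion series of a sector, bounds for Bessel zeros, and three polynomial inequalities checked by computer. The upper bound for triangles and tangential quadrilaterals is deduced there from theorems of Makai \cite{Makai}, Siudeja \cite{Siudeja} and Solynin and Zalgaller \cite{SZ}. That paper also proves that $F\le 2\pi^2/27$ for triangles and that $F$ increases as a rectangle is elongated. These two supplements are not part of Theorem \ref{thm:main}, and we do not revisit them.

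The conjecture itself has recently been settled. Deng \cite{Deng} proved \eqref{eq:main} for all bounded convex planar domains, using an Airy stress potential, mixed areas and the level sets of $u_D$. Zhang and Zhou \cite{ZZ} gave a shorter proof, through integral identities on these level sets, which works in every dimension. Amato, Della Pietra, Gavitone and Sannipoli \cite{ADGS} independently proved the lower bound in every dimension, with remainder terms. All three proofs of the lower bound establish $T(D)\ge\frac13|D|\max u_D$ in the plane, and all three depend on the same theorems about convex domains: the concavity of $\sqrt{u_D}$ \cite{ML,Kennington}, the gradient estimate $|\nabla u_D|^2+2u_D\le 2\max u_D$, and Payne's inequality $\lambda_1(D)\max u_D\ge\pi^2/8$ \cite{Payne}.

The argument below uses none of these results. It does not reach general convex domains, but it derives all of Theorem \ref{thm:main} from \eqref{eq:var} by calculus. Apart from the Cauchy--Schwarz inequality, the only inequality we quote is Wirtinger's: if $f\in C^1[0,\ell]$ vanishes at one endpoint, then
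\begin{equation}\label{eq:wirtinger}
\frac{\pi^2}{4}\int_0^\ell f^2\le \ell^2\int_0^\ell (f')^2 .
\end{equation}

\subsection{Discussion of method of proof}
We cut a tangential polygon of inradius $1$ into right triangles meeting at the incenter and estimate on each piece. This bounds $T(D)/|D|$ and $\lambda_1(D)$ from both sides by rational functions of one number $\kappa\in(0,1)$, the fraction of $D$ occupied by the polygon of contact points. The bounds on $F$ follow by multiplication.

The delicate polygons are the thin ones, for which $\kappa$ is small, $T(D)/|D|$ is close to $1/6$ and $\lambda_1(D)$ is close to $\pi^2/4$. Our test function shows that the first quantity falls short of its limit by a relative amount of at most $\kappa$. The main step, Lemma \ref{lem:eigen}, shows that the eigenvalue gains enough to make up for this. Most slices of a right triangle are shorter than the longest one, so \eqref{eq:wirtinger} leaves some energy unused, and one integration by parts across the slices turns that energy into the required gain.

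Several ingredients have antecedents. The dissection is a standard one; it is used by Gui, Hu and Li \cite{GHL} to estimate torsional rigidity, and related estimates for polygons appear in \cite{SZ,Keady,BBF}. Other piecewise quadratic test functions occur in \cite[Section 5.1]{BFNT} and \cite[Proposition 4.2]{BM}. Bounding $T$ from above by a vector field is the classical dual variational principle; see \cite{DW}. For tangential polygons, Lemma \ref{lem:field} refines Makai's bound $T(D)/|D|<1/6$ \cite{Makai}, and Lemma \ref{lem:eigen} refines Hersch's bound $\lambda_1(D)\ge\pi^2/4$ \cite{Hersch}. The shortness of slices is also the source of the eigenvalue remainder in \cite[Section 5]{ADGS}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} describes the dissection and proves the three basic estimates. Sections \ref{sec:lower} and \ref{sec:upper} deduce the lower and upper bounds for tangential polygons, and the latter also finds the limit for collapsing triangles. Section \ref{sec:rect} treats rectangles and completes the proof.

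\section{Preliminaries for tangential polygons}\label{sec:prelim}

\subsection{Proof set up}
In Sections \ref{sec:prelim}--\ref{sec:upper}, $D$ is a tangential polygon with $n$ vertices, scaled to have inradius $1$. Let $t_i$ be the distance from the $i$th vertex to either adjacent contact point, and put $\theta_i=\arctan t_i$ and $\tau=\max_i t_i$.

The segments from the incenter to the vertices and to the contact points cut $D$ into $2n$ right triangles, which we call \textbf{cells}. The two cells at the $i$th vertex are mirror images in their common hypotenuse. Each has legs $1$ and $t_i$, and angle $\theta_i$ at the incenter. Hence $|D|=\sum t_i$ and $\sum\theta_i=\pi$.

Each cell has its own orthonormal coordinates, centered at the incenter, in which it is
\[
C=\{(x,y):0<x<1,\ 0<y<tx\},\qquad t=t_i.
\]
The side $x=1$ lies on $\partial D$, and the side $y=0$ is a radius of the incircle. On $C$ we write
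\[
q=\frac yt,\qquad c=\frac1{1+t^2},\qquad s=1-c=t^2c .
\]
Let $\av{\cdot}$ denote the mean value over $C$. Since $C$ is given by $0<q<x<1$,
\begin{equation}\label{eq:moments}
\av{x^jq^k}=2\int_0^1\!\!\int_0^x x^jq^k\,dq\,dx=\frac{2}{(k+1)(j+k+2)}.
\end{equation}
Regarding $c$ as a piecewise constant function on $D$, we define
\begin{equation}\label{eq:kappa}
\kappa=\frac1{|D|}\int_D c=\frac{\sum\sin\theta_i\cos\theta_i}{\sum\tan\theta_i}\in(0,1).
\end{equation}

\subsection{Preliminary Estimates}
A single test function serves in both formulas of \eqref{eq:var}.

\begin{lem}\label{lem:test}
We have
\[
\frac{T(D)}{|D|}\ge\frac{(2+\kappa)^2}{24(1+2\kappa)}
\qquad\text{and}\qquad
\lambda_1(D)\le\frac{30(1+2\kappa)}{8+5\kappa+2\kappa^2}.
\]
\end{lem}

\begin{proof}
On each cell set
\[
v=\frac{1-x^2}{2}-s(1-x)q .
\]
These definitions agree on a shared side $y=0$, where $v=(1-x^2)/2$, and on a shared hypotenuse by mirror symmetry. Also $v=0$ for $x=1$. Thus $v\in H_0^1(D)$.

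On a cell, $v_x=sq-x$ and $v_y^2=s^2(1-x)^2/t^2=sc(1-x)^2$. By \eqref{eq:moments},
\begin{align*}
\av{v}&=\frac14-\frac{s}{12}=\frac{2+c}{12},\\
\av{|\nabla v|^2}&=\frac12-\frac s2+\frac{s^2}{6}+\frac{sc}{6}=\frac{1+2c}{6},\\
\av{v^2}&=\frac1{12}-\frac{s}{20}+\frac{s^2}{90}=\frac{8+5c+2c^2}{180}.
\end{align*}
Over $D$, the mean of $c$ is $\kappa$ and the mean of $c^2$ is at least $\kappa^2$. Both claims follow on taking $w=v$ in \eqref{eq:var}.
\end{proof}

\begin{lem}\label{lem:field}
We have
\[
\frac{T(D)}{|D|}\le\frac{4-\kappa}{24}.
\]
\end{lem}

\begin{proof}
On each cell put $\beta=c/2$ and $\alpha=1-\beta$, and consider the vector field
\[
X=\bigl(\alpha(x-q)+\beta q,\ \beta y\bigr).
\]
It has $\dv X=1$, and it is tangent to the sides $y=0$ and $y=tx$, where it equals $(\alpha x,0)$ and $\beta(x,y)$ respectively. For $w\in C_c^\infty(D)$, the divergence theorem on each cell therefore gives $\int_D w=-\int_D X\cdot\nabla w$. By the Cauchy--Schwarz inequality and \eqref{eq:var}, $T(D)\le\int_D|X|^2$. Now
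\[
|X|^2=\alpha^2(x-q)^2+2\alpha\beta(x-q)q+\frac{\beta^2}{c}q^2,
\]
and each of $(x-q)^2$, $2(x-q)q$ and $q^2$ has mean $1/6$ by \eqref{eq:moments}. Hence $\av{|X|^2}=(\alpha+\beta^2/c)/6=(4-c)/24$, and it remains to average over $D$.
\end{proof}

The last estimate supplies the gain in the eigenvalue.

\begin{lem}\label{lem:eigen}
We have
\[
\lambda_1(D)\ge\frac{\pi^2}{4}+\frac{4}{2+\tau}.
\]
\end{lem}

\begin{proof}
Fix $w\in C_c^\infty(D)$ and a cell $C$. The slice of $C$ at height $y\in(0,t)$ is the interval $q<x<1$, of length $\ell=1-q$, and $w$ vanishes at its right endpoint. Put
\[
e(y)=\int_q^1w_x^2\,dx,\qquad m(y)=\int_q^1w^2\,dx,\qquad g=e-\frac{\pi^2}{4}m .
\]
By \eqref{eq:wirtinger}, $\frac{\pi^2}{4}m\le\ell^2e$, and so
\[
g\ge(1-\ell^2)e=q(1+\ell)e\ge2q\ell e\ge0 .
\]
The Cauchy--Schwarz inequality gives $w(q,y)^2\le\ell e$. Since $4q\ell\le1$, we obtain
\begin{equation}\label{eq:slice}
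q\,w(q,y)^2\le q\ell e\le\frac g2,
\qquad
q^2m\le\frac{4q^2\ell^2e}{\pi^2}\le\frac{g}{2\pi^2}\le\frac g{16}.
\end{equation}
Let $A=\int_0^tg\,dy$ and $B=\int_Cw_y^2$. The second inequality in \eqref{eq:slice} gives $\int_Cq^2w^2\le A/16$. Integrating $(yw^2)_y=w^2+2tq\,ww_y$ over $C$, and using \eqref{eq:slice} and the Cauchy--Schwarz inequality, we find
\[
\int_Cw^2=\int_0^tq\,w(q,y)^2\,dy-2t\int_Cq\,ww_y
\le\frac A2+\frac t2\sqrt{AB}\le\frac{2+\tau}{4}(A+B).
\]
But $A+B=\int_C|\nabla w|^2-\frac{\pi^2}{4}\int_Cw^2$. Summing over the cells proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Lower Bound for Tangential Polygons}\label{sec:lower}

\begin{prop}\label{prop:lower}
Every tangential polygon satisfies $F(D)>\pi^2/24$.
\end{prop}

\begin{proof}
We first compare $\tau$ with $\kappa$. The angle $\theta=\arctan\tau$ is one of the $\theta_i$, and $\sin\theta\cos\theta<1/\tau$. The remaining $\theta_i$ add up to $\pi-\theta=\frac\pi2+\arctan\frac1\tau$, which lies between $\frac\pi2$ and $\frac\pi2+\frac1\tau$. Applying $\sin\theta_i\cos\theta_i\le\theta_i\le\tan\theta_i$ to these angles in \eqref{eq:kappa} gives
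\[
\kappa\tau<\frac{\frac\pi2\tau+2}{\tau+\frac\pi2}<\frac\pi2 .
\]
Lemma \ref{lem:eigen}, together with $\pi^2<10$ and $\pi^3<32$, now yields
\[
\lambda_1(D)>\frac{\pi^2}{4}+\frac{4\kappa}{2\kappa+\frac\pi2}
=\frac{\pi^2}{4}\left(1+\frac{4\kappa}{\frac{\pi^2}{2}\kappa+\frac{\pi^3}{8}}\right)
>\frac{\pi^2}{4}\cdot\frac{4+9\kappa}{4+5\kappa}.
\]
Multiplying by the first bound of Lemma \ref{lem:test}, we conclude that
\[
F(D)>\frac{\pi^2}{24}\cdot\frac{(2+\kappa)^2(4+9\kappa)}{4(1+2\kappa)(4+5\kappa)}
=\frac{\pi^2}{24}\cdot\frac{16+52\kappa+40\kappa^2+9\kappa^3}{16+52\kappa+40\kappa^2}>\frac{\pi^2}{24}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Upper Bound for Tangential Polygons}\label{sec:upper}

\begin{prop}\label{prop:upper}
Every tangential polygon satisfies $F(D)<4/5<\pi^2/12$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:test} and \ref{lem:field},
\[
F(D)\le\frac{5(1+2\kappa)(4-\kappa)}{4(8+5\kappa+2\kappa^2)}
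=\frac45-\frac{82\kappa^2-95\kappa+28}{20(8+5\kappa+2\kappa^2)}.
\]
The last numerator is positive, since its discriminant is $9025-9184<0$.
\end{proof}

Next we show that the constant $\pi^2/24$ is sharp.

\begin{prop}\label{prop:thin}
Along any sequence of tangential polygons whose ratio of diameter to inradius tends to infinity, $F\to\pi^2/24$. This applies in particular to triangles collapsing to an interval.
\end{prop}

\begin{proof}
With inradius $1$, the diameter is at most $2\sqrt{1+\tau^2}$, so $\tau\to\infty$. Take a vertex farthest from the incenter, and the diameter of the incircle perpendicular to its direction. They span an isosceles triangle in $D$ with base $2$ and height greater than $\tau$. For each $\delta\in(0,1)$, this triangle contains a rectangle with sides $2(1-\delta)$ and $\delta\tau$. Domain monotonicity of $\lambda_1$ and Lemma \ref{lem:field} give
\[
F(D)\le\frac{\lambda_1(D)}{6}\le\frac{\pi^2}{24(1-\delta)^2}+\frac{\pi^2}{6\delta^2\tau^2}.
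\]
With $\delta=\tau^{-1/2}$ the right side tends to $\pi^2/24$. Proposition \ref{prop:lower} gives the matching lower bound.
\end{proof}

\section{Upper and lower bounds for rectangles}\label{sec:rect}

The estimates needed for rectangles are classical (see \cite{PS} and \cite[Remark 7.2]{BM}). We include their short proofs.

\begin{prop}\label{prop:rect}
Let $R=(-a,a)\times(-1,1)$ with $a\ge1$. Then
\[
\frac{\pi^2}{24}<\frac{64}{\pi^4}\le F(R)<\frac{\pi^2}{12},
\]
and $F(R)\to\pi^2/12$ as $a\to\infty$.
\end{prop}

\begin{proof}
The first eigenfunction is $\varphi=\cos\frac{\pi x}{2a}\cos\frac{\pi y}{2}$, and $\lambda_1(R)=\frac{\pi^2}{4}(1+a^{-2})$. Using $\varphi$ as a test function for $T(R)$ gives
\[
F(R)\ge\frac{\left(\int_R\varphi\right)^2}{|R|\int_R\varphi^2}=\frac{64}{\pi^4}>\frac{\pi^2}{24}.
\]

The field $X=(x,a^2y)/(1+a^2)$ has divergence $1$, so $-\int_RX\cdot\nabla u_R=\int_Ru_R=T(R)$. It follows that
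\[
\int_R|X|^2-T(R)=\int_R|X+\nabla u_R|^2 .
\]
The right side is positive. Otherwise $u_R$ would be a constant minus $(x^2+a^2y^2)/(2+2a^2)$, and no such function vanishes on all of $\partial R$. Therefore
\[
\frac{T(R)}{|R|}<\frac1{|R|}\int_R|X|^2=\frac{1}{3(1+a^{-2})},
\]
which says that $F(R)<\pi^2/12$.

Finally, let $w=(1-y^2)\min\{1,a-|x|\}\in H_0^1(R)$. As $a\to\infty$, we have $\int_Rw=\frac83a+O(1)$ and $\int_R|\nabla w|^2=\frac{16}{3}a+O(1)$, so $T(R)\ge\frac43a-O(1)$. Since $|R|=4a$ and $\lambda_1(R)>\pi^2/4$, this gives $F(R)\ge\pi^2/12-O(1/a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:lower} and \ref{prop:upper} give \eqref{eq:main} for triangles and tangential quadrilaterals, and Proposition \ref{prop:thin} gives the limit for collapsing triangles. Every rectangle is similar to one of those in Proposition \ref{prop:rect}, which gives the remaining assertions.
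\end{proof}

\end{document}
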